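\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corollary}[propo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[propo]{Definition}
\newtheorem{remark}[propo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Xs}{X_s}
\newcommand{\Xg}{X_\sigma}
\newcommand{\Ag}{A_\sigma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Fractional Cahn--Hilliard system]{A short proof of convergence to equilibrium for the fractional Cahn--Hilliard system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akagi, Schimperna and Segatti proved convergence to a single equilibrium for weak solutions of the fractional Cahn--Hilliard system with a nonlinearity that is analytic, possibly except at the origin. We give a short, self-contained proof of their theorem. It rests on the convexity of the energy up to a term of finite rank and on two elementary maximum principles. It uses no boundary regularity theory, no Fredholm theory and no approximation of solutions. It also shows that the growth condition on the nonlinearity, the boundedness of the trajectory and the smoothness of the domain can all be dropped.
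\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded open set and let $s,\sigma\in(0,1)$. We study the limit as $t\to\infty$ of solutions to the fractional Cahn--Hilliard system
\begin{equation}\label{fCH}
\begin{aligned}
&u_t+(-\Delta)^s w=0 &&\text{in }\Omega\times(0,\infty),\\
&w=(-\Delta)^\sigma u+g(u) &&\text{in }\Omega\times(0,\infty),\\
&u=w=0 &&\text{in }(\R^N\setminus\Omega)\times(0,\infty),
\end{aligned}
\end{equation}
which was introduced in \cite{ASS16}. The function $g$ need not be monotone, the model case being $g(r)=r^3-r$. There may therefore be a continuum of equilibria, and dissipation of energy alone does not force a trajectory to select one of them.

For analytic nonlinearities, the usual remedy is Simon's extension \cite{Simon} of the gradient inequality of \L ojasiewicz \cite{Loj}; see also \cite{Jen,Chill}. Rybka and Hoffmann \cite{RyHo} applied it to the classical Cahn--Hilliard equation. Feireisl and Simondon \cite{FeSi} adapted it to positive equilibria and to nonlinearities, such as non-integer powers, that are not analytic at the origin. For \eqref{fCH}, both situations were settled by Akagi, Schimperna and Segatti \cite[Theorem~4]{ASS}. Their \L ojasiewicz--Simon inequality was later applied to fractional fast diffusion in \cite{AkSa}. As they point out, one of its four cases also follows from the abstract theory of \cite{Chill}. We know of no other proof of the whole theorem.

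The proof in \cite{ASS} has three substantial components, and we replace each of them by a short argument.

The first is a Lyapunov--Schmidt reduction to the kernel of the linearized operator. It requires Fredholm theory and two local inversions, one of them in the energy space. The energy must then be of class $C^2$, which calls for a growth condition or a truncation. We project instead onto a finite dimensional space so large that the energy is uniformly convex in the remaining directions (Lemma~\ref{L:convex}). The linearized problem becomes coercive, and a single inversion suffices. The error of the reduction is estimated by writing the convexity inequality twice.

The second is elliptic theory: the H\"older and boundary estimates of Ros-Oton and Serra \cite{RS1,RS2} and the Hopf lemma of Greco and Servadei \cite{GrSe}. These are used to compare both an equilibrium $\phi$ and its perturbations with $\operatorname{dist}(\cdot,\partial\Omega)^\sigma$. We compare the perturbations with $\phi$ directly. This comparison and the necessary $L^\infty$ bound take one test function each (Lemmas~\ref{L:bdd} and~\ref{L:hopf}).

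The third consists of energy inequalities and continuity properties obtained while constructing solutions by approximation. Here the convexity inequality gives the energy identity from the definition of weak solution. It also turns convergence in a dual norm into convergence in the energy norm.

Several ideas are borrowed. The general scheme is that of \L ojasiewicz and Simon. The use of a graph space, and the proof of analyticity through a bound on the ratio of a perturbation to $\phi$, follow \cite{FeSi,ASS}. Reduction by convexity in the high modes goes back to Amann \cite{Amann} and Castro and Lazer \cite{CaLa}, and our reduced function is a variant of the Moreau envelope. Convexity was used as a substitute for smoothness in \L ojasiewicz--Simon inequalities in \cite{FIP,GaGr}, for models with integrable kernels. Lemma~\ref{L:bdd} uses the kernel splitting of Feulefack, Jarohs and Weth \cite[Section~3]{FJW}. Lemma~\ref{L:hopf} is related to Kulczycki's estimate of the first eigenfunction on arbitrary bounded open sets \cite{Kul}, and it exploits the same long-range effect as the barrier in \cite[Lemma~3.2]{RS1}. Finally, Section~\ref{S:conv} is a direct version, for \eqref{fCH}, of the chain rule of Brezis \cite{Brezis} and of the stabilization argument of Chill and Mildner \cite{ChMi}. None of these results is invoked in the proofs, apart from the classical facts listed in Section~\ref{S:prelim}.

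The results are stated in Section~\ref{S:main}, and the three lemmas are proved in Section~\ref{S:lemmas}. Section~\ref{S:LS} contains the proof of the gradient inequality and Section~\ref{S:conv} that of convergence. The appendix, which is not needed for convergence, recovers the gradient inequality under the exact hypotheses of \cite[Theorem~5]{ASS}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and function spaces}
Functions on $\Omega$ are extended by zero to $\R^N$. We write $\|\cdot\|_p$ for the $L^p$ norm and $(\cdot,\cdot)$ for the $L^2$ inner product. The letter $C$ stands for constants that may change from line to line.

For $r\in(0,1)$, let $K_r(x)=C_r|x|^{-N-2r}$, with $C_r>0$, be the kernel of $(-\Delta)^r$. Set
\begin{gather*}
X_r=\{v\in H^r(\R^N): v=0\text{ a.e.\ in }\R^N\setminus\Omega\},\\
\langle A_rv,z\rangle=\frac12\iint_{\R^{2N}}K_r(x-y)\big(v(x)-v(y)\big)\big(z(x)-z(y)\big)\dd x\dd y .
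\end{gather*}
With the norm $\|v\|_{X_r}=\langle A_rv,v\rangle^{1/2}$, the space $X_r$ is a Hilbert space, and $A_r:X_r\to X_r'$ is its Riesz isometry. The embedding $X_r\subset L^2(\Omega)$ is dense and compact (apply \cite[Theorem~7.1]{DPV} on a ball containing $\Omega$). As usual, we regard $L^2(\Omega)$ as a subspace of $X_r'$. If $v\in X_r$ and $k\ge0$, then $(v-k)^+\in X_r$.

\subsection{Analytic maps}
A map $T$ between real Banach spaces is \emph{analytic at} $x$ if
\[
T(x+h)=\sum_{n\ge0}T_n(h,\dots,h)\quad\text{for all small }h,
\]
where the $T_n$ are symmetric $n$-linear maps with $\|T_n\|\le CL^n$ for some $C,L$. It is then analytic at every point near $x$. We use the following two classical results.

\begin{propo}[Inverse function theorem {\cite[Chapter~4]{BuTo}}]\label{P:IFT}
If $T$ is analytic at $x$ and $T'(x)$ is bijective, then $T$ maps a neighborhood of $x$ bijectively onto a neighborhood of $T(x)$, with analytic inverse.
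\end{propo}

\begin{propo}[\L ojasiewicz inequality \cite{Loj}]\label{P:Loj}
Let $F$ be a real analytic function near a point $\xi_0$ of a finite dimensional Euclidean space. There are $\theta\in(0,1/2]$ and $C,\delta>0$ such that
\[
|F(\xi)-F(\xi_0)|^{1-\theta}\le C|\nabla F(\xi)|\quad\text{for }|\xi-\xi_0|<\delta .
\]
\end{propo}

\section{Main results}\label{S:main}

Except in the appendix, we always assume that
\begin{gather}
g\in C^1(\R),\qquad g(0)=0,\label{g1}\\
g'\ge-\lambda\ \text{ on }\R\quad\text{for some }\lambda>0.\label{g2}
\end{gather}
The primitive $\widehat g(r)=\int_0^rg$ then satisfies $-\frac\lambda2r^2\le\widehat g(r)\le rg(r)+\frac\lambda2r^2$. Hence the energy
\[
E(v)=\frac12\|v\|_{\Xg}^2+\int_\Omega\widehat g(v)\dd x\in(-\infty,+\infty]
\]
is defined on $\Xg$ and is finite on
\[
\D=\{v\in\Xg: g(v)\in L^2(\Omega)\}.
\]
For $v\in\D$ we write $E'(v)=\Ag v+g(v)\in\Xg'$, without claiming that $E$ is differentiable on $\Xg$. An \emph{equilibrium} is a function $\phi\in\D$ with $E'(\phi)=0$. The notion of solution is that of \cite{ASS}.

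\begin{defi}[Weak solutions]
A pair $(u,w)$ is a \emph{weak solution} of \eqref{fCH} if $u:[0,\infty)\to\Xg$ is weakly continuous,
\[
u_t\in L^2(0,\infty;\Xs'),\quad w\in L^2(0,\infty;\Xs),\quad g(u)\in L^2_{\rm loc}([0,\infty);L^2(\Omega)),
\]
and, for a.e.\ $t>0$,
\begin{equation}\label{weak}
u_t+A_sw=0\ \text{ in }\Xs',\qquad w=E'(u)\ \text{ in }\Xg'.
\end{equation}
\end{defi}

The analyticity hypotheses are also those of \cite{ASS}. In them $a,b\in(0,\infty]$, and $C,M,n_0$ are constants.
\begin{enumerate}
\item[(H1)] $g\in C^\infty(-a,b)$ and $|g^{(n)}(r)|\le CM^nn!$ for $r\in(-a,b)$, $n\ge n_0$.
\item[(H2)] $g\in C^\infty(0,b)$ and $|g^{(n)}(r)|\le CM^nn!\,r^{-n}$ for $r\in(0,b)$, $n\ge n_0$.
\end{enumerate}
We consider equilibria $\phi$ for which one of the following conditions holds.
\begin{enumerate}
\item[(A1)] (H1) is satisfied and $\|\phi\|_\infty<\min\{a,b\}$.
\item[(A2)] (H2) is satisfied, $\phi>0$ a.e.\ in $\Omega$, and $\|\phi\|_\infty<b$.
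\end{enumerate}
Every equilibrium is bounded, by Lemma~\ref{L:bdd} below. So the restriction on $\|\phi\|_\infty$ is automatic when its right-hand side is infinite.

\begin{theorem}[Convergence to equilibrium]\label{T:conv}
Assume \eqref{g1} and \eqref{g2}. Let $(u,w)$ be a weak solution and let $\phi$ be an equilibrium satisfying {\rm(A1)} or {\rm(A2)}. If $u(t_n)\to\phi$ in $\Xs'$ for some sequence $t_n\to\infty$, then
\[
u(t)\to\phi\quad\text{strongly in }\Xg\text{ as }t\to\infty .
\]
\end{theorem}

This contains all four cases of \cite[Theorem~4]{ASS}.

\begin{corollary}\label{C:ASS}
Assume \eqref{g1} and \eqref{g2}. Let $(u,w)$ be a weak solution and let $\phi$ be an equilibrium with $u(t_n)\to\phi$ in $\Xg$ for some $t_n\to\infty$. Suppose that one of the following holds, where $Q=\Omega\times(\tau,\infty)$ for some $\tau>0$:
\begin{enumerate}
\item[\rm(i)] {\rm(H1)} with $a=b=\infty$;
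\item[\rm(ii)] {\rm(H1)} with $a,b<\infty$, and $\|\phi\|_\infty,\|u\|_{L^\infty(Q)}<\min\{a,b\}$;
\item[\rm(iii)] {\rm(H2)} with $b=\infty$, and $\phi>0$ a.e.\ in $\Omega$;
\item[\rm(iv)] {\rm(H2)} with $b<\infty$, $0<\phi<b$ a.e.\ in $\Omega$, and $\|u\|_{L^\infty(Q)}<b$.
\end{enumerate}
Then $u(t)\to\phi$ strongly in $\Xg$ as $t\to\infty$.
\end{corollary}

\begin{proof}
Cases (i) and (ii) give (A1), and (iii) gives (A2). In case (iv), weak continuity yields $\|u(t)\|_\infty\le\|u\|_{L^\infty(Q)}$ for every $t>\tau$. Hence $\|\phi\|_\infty<b$, and (A2) holds.
\end{proof}

\begin{remark}
The statement in \cite{ASS} has further hypotheses, which we do not need. They are the smoothness of $\partial\Omega$, a dissipativity condition on $g$, the convergence $E(u(t_n))\to E(\phi)$ and, in cases (i) and (iii), the growth condition
\begin{enumerate}
\item[(H3)] $|g'(r)|\le C(1+|r|^{p-1})$ for some $p\in[0,\infty)$ with $(N-2\sigma)p\le N+2\sigma$.
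\end{enumerate}
\end{remark}

Theorem~\ref{T:conv} will be deduced from the following inequality. Closeness to $\phi$ is required only in $\Xs'$, the space in which the equation controls $u_t$.

\begin{theorem}[\L ojasiewicz--Simon inequality]\label{T:LS}
Assume \eqref{g1} and \eqref{g2}, and let $\phi$ be an equilibrium satisfying {\rm(A1)} or {\rm(A2)}. There are $\theta\in(0,1/2]$ and $\omega,\delta>0$ such that
\begin{equation}\label{LS}
|E(v)-E(\phi)|^{1-\theta}\le\omega\|E'(v)\|_{\Xg'}
\end{equation}
for all $v\in\D$ with $\|v-\phi\|_{\Xs'}<\delta$ and $|E(v)-E(\phi)|\le1$.
\end{theorem}

\section{Convexity and maximum principles}\label{S:lemmas}

\subsection{Convexity up to finite rank}
Take an orthonormal basis of $L^2(\Omega)$ consisting of functions in $C_c^\infty(\Omega)$. The orthogonal projections onto the span of its first $n$ elements converge pointwise to the identity. The convergence is uniform on the unit ball of $\Xg$, since this ball is precompact in $L^2(\Omega)$. We may therefore fix one of these projections, $P$, with range $V\subset C_c^\infty(\Omega)$, such that $\lambda\|z-Pz\|_2^2\le\frac12\|z\|_{\Xg}^2$ on $\Xg$. Equivalently,
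\begin{equation}\label{coer}
\|z\|_{\Xg}^2-\lambda\|z\|_2^2+\lambda\|Pz\|_2^2\ge\tfrac12\|z\|_{\Xg}^2\quad\text{for }z\in\Xg .
\end{equation}
Since $V$ is a finite dimensional subspace of $\Xs$, we also have
\begin{equation}\label{Pweak}
\|Pz\|_2\le C\|z\|_{\Xs'}\quad\text{for }z\in L^2(\Omega).
\end{equation}

\begin{lemma}\label{L:convex}
For all $v\in\D$ and $z\in\Xg$,
\begin{equation}\label{convex}
E(v+z)\ge E(v)+\langle E'(v),z\rangle+\frac14\|z\|_{\Xg}^2-\frac\lambda2\|Pz\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{g2}, $\widehat g(v+z)\ge\widehat g(v)+g(v)z-\frac\lambda2z^2$ pointwise. Integrate, expand $\frac12\|v+z\|_{\Xg}^2$, and use \eqref{coer}.
\end{proof}

\subsection{Two maximum principles}
The first one uses the fact that $K_\sigma$ is not integrable at the origin.

\begin{lemma}\label{L:bdd}
Let $v\in\Xg$ satisfy $\Ag v\in L^2(\Omega)$ and $(\Ag v)\sign v\le\lambda|v|+m$ a.e.\ in $\Omega$, for a constant $m\ge0$. Then $v\in L^\infty(\Omega)$. In particular, every equilibrium is bounded.
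\end{lemma}

\begin{proof}
Choose $\vep>0$ so that $J=K_\sigma\mathbf 1_{\{|x|>\vep\}}$ has integral $\lambda+1$. Then $J\in L^2(\R^N)$ and $|J*v|\le\|J\|_2\|v\|_2$. Put $k=m+\|J\|_2\|v\|_2$ and $\zeta=(v-k)^+\in\Xg$. Since $(v(x)-v(y))(\zeta(x)-\zeta(y))\ge0$, replacing $K_\sigma$ by $J$ can only decrease $\langle\Ag v,\zeta\rangle$. Thus
\[
\int_\Omega(\lambda v+m)\zeta\dd x\ge\langle\Ag v,\zeta\rangle\ge\int_\Omega\big((\lambda+1)v-J*v\big)\zeta\dd x .
\]
It follows that $\int_\Omega(v-k)\zeta\dd x\le0$, that is, $v\le k$. The same argument applies to $-v$. An equilibrium satisfies the hypothesis with $m=0$, because $-g(r)\sign r\le\lambda|r|$.
\end{proof}

Every equilibrium thus belongs to the space
\begin{gather*}
Y=\{h\in\Xg\cap L^\infty(\Omega):\Ag h\in L^\infty(\Omega)\}\subset\D,\\
\|h\|_Y=\|h\|_{\Xg}+\|h\|_\infty+\|\Ag h\|_\infty ,
\end{gather*}
which is complete because $\Ag:\Xg\to\Xg'$ is continuous. The second maximum principle uses the positive lower bound of $K_\sigma$ on bounded sets.

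\begin{lemma}\label{L:hopf}
Let $\phi$ be an equilibrium with $\phi>0$ a.e.\ in $\Omega$. There is $\vep>0$ such that $|h|\le\phi$ a.e.\ for all $h\in Y$ with $\|h\|_Y\le\vep$.
\end{lemma}

\begin{proof}
Let $\|h\|_Y\le\vep$ and write $z=h-\phi=z^+-z^-$. We have $\Ag z=\Ag h+g(\phi)$, and $0<\phi<\vep$ wherever $z>0$. Hence
\[
\langle\Ag z,z^+\rangle\le\Big(\vep+\max_{[0,\vep]}|g|\Big)\|z^+\|_1 .
\]
On the other hand, $z^-\ge\phi-\vep$ in $\Omega$, and $K_\sigma(x-y)\ge c:=C_\sigma(\diam\Omega)^{-N-2\sigma}$ for $x,y\in\Omega$. Therefore
\begin{align*}
\langle\Ag z,z^+\rangle&=\|z^+\|_{\Xg}^2+\iint_{\Omega\times\Omega}K_\sigma(x-y)z^+(x)z^-(y)\dd x\dd y\\
&\ge c\big(\|\phi\|_1-\vep|\Omega|\big)\|z^+\|_1 .
\end{align*}
Since $g(0)=0$, the two bounds force $z^+=0$ once $\vep$ is small enough, independently of $h$. So $h\le\phi$, and likewise $-h\le\phi$.
\end{proof}

\section{Proof of Theorem \ref{T:LS}}\label{S:LS}

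\subsection*{Step 1: the map $v\mapsto g(v)$ from $Y$ to $L^\infty(\Omega)$ is analytic at $\phi$}
Fix $R>\|\phi\|_\infty$, with $R<\min\{a,b\}$ in case (A1) and $R<b$ in case (A2). After enlarging $C$ and $M$, we may assume that $M\ge1$ and that the bound in (H1), respectively (H2), holds for \emph{all} $n\ge0$ on $[-R,R]$, respectively $(0,R]$. This is clear for (H1), and for (H2) with $n=0$. For (H2) with $1\le n<n_0$ it follows by downward induction, on integrating $g^{(n+1)}$ from $r$ to $R$.

Put $\rho=1$ in case (A1) and $\rho=\phi$ in case (A2). There is $\vep>0$ such that
\[
\|h\|_Y\le\vep\quad\Longrightarrow\quad |h|\le\rho/2\ \text{ and }\ |\phi|+|h|\le R\ \text{ a.e.\ in }\Omega ;
\]
in case (A2) this uses Lemma~\ref{L:hopf}. For such $h$ and all $t\in[0,1]$ we get $|g^{(n)}(\phi+th)|\le Cn!\,(2M/\rho)^n$. By homogeneity, every $h_j\in Y$ satisfies $|h_j|\le\rho\|h_j\|_Y/(2\vep)$. Hence, a.e.\ in $\Omega$ and for all $t\in[0,1]$,
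\[
\frac1{n!}\big|g^{(n)}(\phi+th)\,h_1\cdots h_n\big|\le C\Big(\frac M\vep\Big)^n\|h_1\|_Y\cdots\|h_n\|_Y .
\]
With $t=0$, this bounds the Taylor coefficients as $n$-linear maps from $Y$ to $L^\infty(\Omega)$. With $h_1=\dots=h_n=h$, it shows that the Lagrange remainder tends to zero uniformly when $\|h\|_Y<\vep/M$. So $g(\phi+h)=\sum_ng^{(n)}(\phi)h^n/n!$ in $L^\infty(\Omega)$, as required.

\subsection*{Step 2: the reduced function}
By Step 1, the map
\[
T:Y\to L^\infty(\Omega),\qquad T(v)=\Ag v+g(v)+\lambda Pv,
\]
is analytic at $\phi$, and $T(\phi)=\lambda P\phi$. Let $f\in L^\infty(\Omega)$. Since $g'(\phi)$ is bounded and $g'(\phi)\ge-\lambda$, inequality \eqref{coer} and the Lax--Milgram lemma give a unique $h\in\Xg$ with
\[
\Ag h+g'(\phi)h+\lambda Ph=f .
\]
Lemma~\ref{L:bdd}, with $m=\|f-\lambda Ph\|_\infty$, shows that $h$ is bounded, and the equation then gives $h\in Y$. Thus $T'(\phi)$ is bijective.

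By Proposition~\ref{P:IFT}, the function $v_\xi=T^{-1}(\lambda\xi)\in Y$ is defined for $\xi\in V$ near $P\phi$ and depends analytically on $\xi$. It satisfies
\begin{equation}\label{vxi}
E'(v_\xi)=\lambda(\xi-Pv_\xi),\qquad v_{P\phi}=\phi .
\end{equation}
Give $V$ the $L^2$ inner product and define
\[
F(\xi)=E(v_\xi)+\frac\lambda2\|\xi-Pv_\xi\|_2^2,\qquad\text{so that }F(P\phi)=E(\phi).
\]
Since $Y$ embeds in $\Xg\cap L^\infty(\Omega)$, the restriction of $E$ to $Y$ is of class $C^1$, with derivative $E'$. When $F$ is differentiated, the two terms containing the derivative of $v_\xi$ cancel by \eqref{vxi}. This leaves
\begin{equation}\label{gradF}
\nabla F(\xi)=\lambda(\xi-Pv_\xi).
\end{equation}
The right-hand side is analytic, so $F$ is analytic near $P\phi$.

\subsection*{Step 3: comparison of $E$ with $F$}
Let $v$ be as in the theorem and put $\xi=Pv$. By \eqref{Pweak}, if $\delta$ is small, then $v_\xi$ is defined and $\xi$ lies in the neighborhood of $P\phi$ given by Proposition~\ref{P:Loj} for $F$. Set
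\[
z=v-v_\xi,\qquad\mu=\|E'(v)\|_{\Xg'} .
\]
Then $E'(v_\xi)=\nabla F(\xi)=\lambda Pz$ and $F(\xi)=E(v_\xi)+\frac\lambda2\|Pz\|_2^2$. Apply \eqref{convex} first at $v_\xi$ with increment $z$, and then at $v$ with increment $-z$. The result is
\begin{equation}\label{sandwich}
\frac14\|z\|_{\Xg}^2\le E(v)-F(\xi)\le\mu\|z\|_{\Xg}-\frac14\|z\|_{\Xg}^2 .
\end{equation}
Hence $0\le E(v)-F(\xi)\le\mu^2$ and $\|z\|_{\Xg}\le2\mu$. The latter bound gives $\|\nabla F(\xi)\|_2\le C\mu$. By Proposition~\ref{P:Loj},
\[
|E(v)-E(\phi)|\le\mu^2+|F(\xi)-F(P\phi)|\le\mu^2+C\mu^{1/(1-\theta)} .
\]
As $1/(1-\theta)\le2$, this proves \eqref{LS} when $\mu\le1$. When $\mu>1$, \eqref{LS} holds with any $\omega\ge1$, since its left-hand side is at most $1$. \qed

\section{Proof of Theorem \ref{T:conv}}\label{S:conv}

Set
\[
e(t)=E(u(t))-E(\phi),\quad d(t)=\|u(t)-\phi\|_{\Xs'},\quad H(t)=\int_t^\infty\|w(r)\|_{\Xs}^2\dd r .
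\]
The curve $u$ is locally absolutely continuous in $\Xs'$, so $d$ is continuous. The function $e$ is lower semicontinuous, by the weak continuity of $u$, the compact embedding and Fatou's lemma; in particular it is measurable. By \eqref{weak}, for a.e.\ $t$,
\begin{equation}\label{speed}
\|u_t\|_{\Xs'}=\|w\|_{\Xs},\qquad\langle u_t,w\rangle=-\|w\|_{\Xs}^2=H' .
\end{equation}

\subsection*{Step 1: the energy identity $e=H$ holds a.e}
Let $v_1,v_2\in\D$ be such that $w_i=E'(v_i)$ belongs to $\Xs$ for $i=1,2$, and put $z=v_2-v_1$. Applying \eqref{convex} at $v_1$ and at $v_2$, and using \eqref{Pweak}, we find
\begin{equation}\label{twosided}
(w_1,z)-C\|z\|_{\Xs'}^2\le E(v_2)-E(v_1)\le(w_2,z)+C\|z\|_{\Xs'}^2 .
\end{equation}
The choice $v_1=\phi$, $v_2=u(t)$ gives
\begin{equation}\label{ebound}
|e|\le\|w\|_{\Xs}\,d+Cd^2\quad\text{a.e.\ in }(0,\infty),
\end{equation}
so $e$ is locally integrable.

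Next fix $\tau>0$. For a.e.\ $t$ we may take $v_1=u(t)$ and $v_2=u(t+\tau)$ in \eqref{twosided}. As $\tau\to0$,
\[
\frac{u(\cdot+\tau)-u}{\tau}\to u_t\ \text{ in }L^2(0,\infty;\Xs'),\qquad w(\cdot+\tau)\to w\ \text{ in }L^2(0,\infty;\Xs).
\]
After division by $\tau$, both outer members of \eqref{twosided} therefore tend to $\langle u_t,w\rangle=H'$ in $L^1(0,\infty)$. Hence $e'=H'$ in the sense of distributions, and $e-H$ is a.e.\ equal to a constant.

On $[t_n,t_n+1]$ we have $d\le d(t_n)+H(t_n)^{1/2}\to0$. So \eqref{ebound} yields $\int_{t_n}^{t_n+1}|e|\dd t\to0$. Since $H(t)\to0$ as well, the constant is zero.

\subsection*{Step 2: convergence in $\Xs'$}
If $H$ vanishes at some time, then $u$ is constant from that time on, hence equal to $\phi$, and the theorem follows. So assume $H>0$. For a.e.\ $t$ such that $d(t)<\delta$ and $H(t)\le1$, Step 1 and Theorem~\ref{T:LS} give
\begin{equation}\label{LSH}
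H^{1-\theta}\le\omega\|w\|_{\Xg'}\le C\|w\|_{\Xs}.
\end{equation}
At such times, by \eqref{speed},
\begin{equation}\label{length}
\|u_t\|_{\Xs'}=\|w\|_{\Xs}\le CH^{\theta-1}\|w\|_{\Xs}^2=-C_0(H^\theta)',
\end{equation}
where $C_0=C/\theta$.

Put $\vep_n=d(t_n)+C_0H(t_n)^\theta$, which tends to $0$. Let $n$ be so large that $\vep_n<\delta$ and $H(t_n)\le1$. If $d<\delta$ on $[t_n,t)$, integration of \eqref{length} gives $d(t)\le\vep_n$. Thus the continuous function $d$ never reaches $\delta$ after $t_n$, and $d\le\vep_n$ on $[t_n,\infty)$. Consequently $d(t)\to0$ as $t\to\infty$.

\subsection*{Step 3: convergence in $\Xg$}
Apply \eqref{convex} at $\phi$ with increment $u(t)-\phi$. By Step 1 and \eqref{Pweak},
\begin{equation}\label{strong}
\frac14\|u(t)-\phi\|_{\Xg}^2\le H(t)+Cd(t)^2
\end{equation}
for a.e.\ $t$. The left-hand side is lower semicontinuous in $t$ and the right-hand side is continuous, so \eqref{strong} holds for every $t$. Its right-hand side tends to $0$, which proves the theorem. \qed

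\begin{remark}[Rate of convergence]
For large $t$, integration of \eqref{length} over $(t,\infty)$ gives $d\le C_0H^\theta$, and then \eqref{strong} gives $\|u(t)-\phi\|_{\Xg}\le CH(t)^\theta$. Moreover, \eqref{LSH} says that $H'\le-cH^{2-2\theta}$ for some $c>0$. Hence $\|u(t)-\phi\|_{\Xg}=O(t^{-\theta/(1-2\theta)})$ if $\theta<1/2$, and the decay is exponential if $\theta=1/2$.
\end{remark}

\appendix

\section{The gradient inequality without a lower bound on $g'$}

Unlike the convergence theorem, the inequality in \cite[Theorem~5]{ASS} is stated without \eqref{g2}. It is contained in the next proposition, for which a local form of Lemma~\ref{L:convex} is enough.

\begin{propo}
Assume \eqref{g1}, and let $\phi$ be a bounded equilibrium satisfying {\rm(A1)} or {\rm(A2)}.
\begin{enumerate}
\item[\rm(a)] Under {\rm(H3)}, there are $\theta\in(0,1/2]$ and $\omega,\delta>0$ such that \eqref{LS} holds for all $v\in\Xg$ with $\|v-\phi\|_{\Xg}<\delta$.
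\item[\rm(b)] Without {\rm(H3)}, for each $\eta>0$ the same is true under the additional restriction $\|v\|_\infty<\eta$.
\end{enumerate}
\end{propo}

\begin{proof}
(a) Since $g'$ is continuous, we may assume $p>1$ in (H3). By the Sobolev embedding $\Xg\subset L^{p+1}(\Omega)$ (see \cite[Section~6]{DPV}), $E$ is of class $C^1$ on $\Xg$, with $E'(v)=\Ag v+g(v)$. As $\phi$ is bounded, there is $\lambda>0$ such that, a.e.\ in $\Omega$,
\[
g'(\phi+r)\ge-\lambda-C|r|^{p-1}\quad\text{for all }r\in\R .
\]
Choose $P$ for this $\lambda$. Lemma~\ref{L:hopf} and Steps 1 and 2 of Section~\ref{S:LS} used \eqref{g2} only through the boundedness of $\phi$ and the bound $g'(\phi)\ge-\lambda$. So they remain valid.

Let $B$ be the ball of radius $\kappa$ about $\phi$ in $\Xg$. For $v,v+z\in B$, Taylor's formula and H\"older's inequality give
\begin{align*}
\int_\Omega\big(\widehat g(v+z)-\widehat g(v)-g(v)z\big)\dd x
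&=\int_0^1(1-t)\int_\Omega g'(v+tz)z^2\dd x\dd t\\
&\ge-\frac\lambda2\|z\|_2^2-C\kappa^{p-1}\|z\|_{\Xg}^2 .
\end{align*}
For small $\kappa$, inequality \eqref{convex} thus holds within $B$, with $1/8$ in place of $1/4$. If $\|v-\phi\|_{\Xg}$ is small, then $v$ and $v_{Pv}$ lie in $B$ and $|E(v)-E(\phi)|\le1$. So \eqref{sandwich} holds with $1/8$ in place of $1/4$, and \eqref{LS} follows as before.

(b) Fix $L>\max\{\eta,\|\phi\|_\infty\}$ and modify $g$ outside $[-L,L]$ to a $C^1$ function with bounded derivative. Apply (a) to this function, with $a,b$ replaced by $\min\{a,L\},\min\{b,L\}$. Neither side of \eqref{LS} is affected when $\|v\|_\infty<\eta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AkSa} G.~Akagi and F.~Salin, \emph{Energy solutions of the Cauchy--Dirichlet problem for fractional nonlinear diffusion equations}, arXiv:2403.20176.

\bibitem{ASS16} G.~Akagi, G.~Schimperna and A.~Segatti, \emph{Fractional Cahn--Hilliard, Allen--Cahn and porous medium equations}, J. Differential Equations \textbf{261} (2016), 2935--2985.

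\bibitem{ASS} G.~Akagi, G.~Schimperna and A.~Segatti, \emph{Convergence of solutions for the fractional Cahn--Hilliard system}, J. Funct. Anal. \textbf{276} (2019), 2663--2715. Theorem numbers refer to arXiv:1801.01722.

\bibitem{Amann} H.~Amann, \emph{Saddle points and multiple solutions of differential equations}, Math. Z. \textbf{169} (1979), 127--166.

\bibitem{Brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{BuTo} B.~Buffoni and J.~Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, Princeton, 2003.

\bibitem{CaLa} A.~Castro and A.~C.~Lazer, \emph{Critical point theory and the number of solutions of a nonlinear Dirichlet problem}, Ann. Mat. Pura Appl. \textbf{120} (1979), 113--137.

\bibitem{Chill} R.~Chill, \emph{On the \L ojasiewicz--Simon gradient inequality}, J. Funct. Anal. \textbf{201} (2003), 572--601.

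\bibitem{ChMi} R.~Chill and S.~Mildner, \emph{The Kurdyka--\L ojasiewicz--Simon inequality and stabilisation in nonsmooth infinite-dimensional gradient systems}, arXiv:1609.09337.

\bibitem{DPV} E.~Di~Nezza, G.~Palatucci and E.~Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012), 521--573.

\bibitem{FIP} E.~Feireisl, F.~Issard-Roch and H.~Petzeltov\'a, \emph{A non-smooth version of the \L ojasiewicz--Simon theorem with applications to non-local phase-field systems}, J. Differential Equations \textbf{199} (2004), 1--21.

\bibitem{FeSi} E.~Feireisl and F.~Simondon, \emph{Convergence for semilinear degenerate parabolic equations in several space dimensions}, J. Dynam. Differential Equations \textbf{12} (2000), 647--673.

\bibitem{FJW} P.~A.~Feulefack, S.~Jarohs and T.~Weth, \emph{Small order asymptotics of the Dirichlet eigenvalue problem for the fractional Laplacian}, arXiv:2010.10448.

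\bibitem{GaGr} H.~Gajewski and J.~A.~Griepentrog, \emph{A descent method for the free energy of multicomponent systems}, Discrete Contin. Dyn. Syst. \textbf{15} (2006), 505--528.

\bibitem{GrSe} A.~Greco and R.~Servadei, \emph{Hopf's lemma and constrained radial symmetry for the fractional Laplacian}, Math. Res. Lett. \textbf{23} (2016), 863--885.

\bibitem{Jen} M.~A.~Jendoubi, \emph{A simple unified approach to some convergence theorems of L.~Simon}, J. Funct. Anal. \textbf{153} (1998), 187--202.

\bibitem{Kul} T.~Kulczycki, \emph{Intrinsic ultracontractivity for symmetric stable processes}, Bull. Polish Acad. Sci. Math. \textbf{46} (1998), 325--334.

\bibitem{Loj} S.~\L ojasiewicz, \emph{Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels}, in: Les \'equations aux d\'eriv\'ees partielles (Paris, 1962), \'Editions du CNRS, Paris, 1963, 87--89; and \emph{Ensembles semi-analytiques}, IH\'ES notes, 1965.

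\bibitem{RS1} X.~Ros-Oton and J.~Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. \textbf{101} (2014), 275--302.

\bibitem{RS2} X.~Ros-Oton and J.~Serra, \emph{The extremal solution for the fractional Laplacian}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 723--750.

\bibitem{RyHo} P.~Rybka and K.-H.~Hoffmann, \emph{Convergence of solutions to Cahn--Hilliard equation}, Comm. Partial Differential Equations \textbf{24} (1999), 1055--1077.

\bibitem{Simon} L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. \textbf{118} (1983), 525--571.

\end{thebibliography}

\end{document}
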